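\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the $5/8$ bound for Erd\H{o}s 865]{A short proof of the $5/8$ bound for the Erd\H{o}s--S\'{o}s pairwise-sums problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof that any set $A\subseteq\{1,\ldots,N\}$ with at least $\frac58N+6$ elements has three distinct members whose pairwise sums all belong to $A$. The sharp coefficient $5/8$, conjectured by Erd\H{o}s and S\'{o}s (Erd\H{o}s Problem 865), was first established by Cipollini. Our argument applies one counting lemma twice and adds the two resulting inequalities. It uses no induction, no modular arithmetic and no outside results.
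\end{abstract}

\maketitle

\section{Introduction}

Throughout, $[u,v]$ is the set of integers $n$ with $u\leq n\leq v$, which is empty if $u>v$. A \emph{pairwise-sum triple} in a set $A$ of positive integers consists of three distinct elements $a,b,c\in A$ for which $a+b$, $a+c$ and $b+c$ also belong to $A$. A set with no such triple is \emph{triple-free}. Write $f_3(N)$ for the smallest size that forces a pairwise-sum triple in a subset of $[1,N]$.

Erd\H{o}s and S\'{o}s conjectured that the triple-free set
\[
  \left[\frac N8,\frac N4\right]\cup\left[\frac N2,N\right]
\]
is essentially as large as possible; see \cite{Bloom}. Choi, Erd\H{o}s and Szemer\'{e}di \cite{CES} showed that $f_3(N)\leq(\frac23-\varepsilon)N$ for some $\varepsilon>0$ and all large $N$. Cipollini \cite{Cip}, working with GPT-5.5 Pro, settled the problem by proving $f_3(N)=\frac58N+O(1)$. The purpose of this note is to give a simpler proof of that theorem, in the following explicit form.

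\begin{theorem}\label{thm:main}
For every positive integer $N$, every triple-free set $A\subseteq[1,N]$ satisfies
\[
  |A|<\frac58N+6.
\]
\end{theorem}

Let $p\leq N/2<q$ be the consecutive elements of $A$ on either side of the midpoint. In the main case, a single lemma, applied once at $q$ and once at $p$, gives
\[
  |A|\leq p+\frac q4+O(1)
  \qquad\text{and}\qquad
  |A|\leq N-\frac p2-\frac q4+O(1).
\]
When these are added, $q$ cancels, and the theorem follows from $p\leq N/2$.

\begin{remark}[Relation to the earlier proof]\label{rem:credit}
Several ideas are taken from \cite{Cip}: pairing $x$ with $x+h$ for a pivot $h\in A$, packing four translated and reflected copies of a set to obtain the factor $1/4$, and using the pivots $p$ and $q$ together with a bound for $A\cap[1,q-p-1]$. The simplification comes from three changes.

First, Lemma~\ref{lem:interval} is proved in the integers, by one pigeonhole choice and one intersection count. It replaces both lemmas of \cite{Cip}, the first of which needs an induction, a symmetry reduction and six intersection estimates in a cyclic group. Since it holds on an arbitrary interval below the pivot, no set of colliding sums has to be tracked when it is applied.

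Second, the estimate at $q$ already shows that triple-free sets have size at most $\frac34N+O(1)$, and this is all that the estimate at $p$ needs. At this point \cite{Cip} uses a strong induction on $N$, and an earlier version described there assumed a coarse $2/3$ theorem.

Third, adding the two estimates reduces the case analysis of \cite[Section 4]{Cip} to one comparison of $p$ with $N-q$.
\end{remark}

\section{Folding an interval around a pivot}

The lemma says that elements of $A$ below a pivot $h$, beyond roughly the first $h/4$, force equally many non-elements above it.

\begin{lemma}[Interval lemma]\label{lem:interval}
Let $A$ be triple-free, let $h\in A$, and let $I\subseteq[1,h-1]$ be an interval, possibly empty. Then
\[
  |A\cap I|\leq|(I+h)\setminus A|+\frac{h+11}4.
\]
\end{lemma}

\begin{proof}
Put
\[
  B=\{x\in I: x\in A,\ x+h\in A\},
  \qquad
  E=\{x\in I: x\notin A,\ x+h\notin A\}.
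\]
Then $|A\cap I|-|(I+h)\setminus A|=|B|-|E|$. Writing $k=|B|-|E|-2$, we must therefore show that $4k\leq h+3$, and we may assume $k\geq1$. Note that
\begin{equation}\label{eq:sums}
  x+y\notin A\qquad\text{for all distinct }x,y\in B,
\end{equation}
since otherwise $x,y,h$ would be a pairwise-sum triple.

Let $T$ consist of the $k$ largest elements of $B$, and let $a=\min B$. Apart from $a$, the set $B\setminus T$ has $|E|+1$ elements, so one of them, say $b$, satisfies $a+b\notin E$. We claim that none of the four numbers
\[
  h,\qquad h+a,\qquad h+b,\qquad h+a+b
\]
is a sum of two distinct elements $x,y\in T$. The first three lie in $A$, so \eqref{eq:sums} applies to them. If $x+y=h+a+b$, then $a<a+b=x+y-h<x$, so $a+b$ lies in the interval $I$. By \eqref{eq:sums}, neither $a+b$ nor $a+b+h=x+y$ lies in $A$. Hence $a+b\in E$, contrary to the choice of $b$. This proves the claim.

By \eqref{eq:sums} again, $T$ is disjoint from $T-a$ and from $T-b$. As $a<b<\min T$, the sets
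\[
  U=T\cup(T-a),
  \qquad
  V=h-\bigl(T\cup(T-b)\bigr)
\]
are subsets of $[1,h-1]$, each of size $2k$. Any $u\in U\cap V$ can be written as
\[
  u=x-s=h-(y-t),\qquad x,y\in T,\quad s\in\{0,a\},\quad t\in\{0,b\}.
\]
Then $x+y=h+s+t$, so the claim forces $x=y$, and hence $u=(h-s+t)/2$. There are four choices of $(s,t)$, so $|U\cap V|\leq4$ and
\[
  4k=|U\cup V|+|U\cap V|\leq(h-1)+4.\qedhere
\]
\end{proof}

\section{The upper bound}

We now prove Theorem~\ref{thm:main}. Let $A\subseteq[1,N]$ be triple-free. If all elements of $A$ are at most $N/2$, or all exceed $N/2$, then $|A|\leq(N+1)/2$ and we are done. Otherwise let $p\leq N/2<q$ be consecutive elements of $A$, and put $d=|[q,N]\setminus A|$. Then
\begin{equation}\label{eq:count}
  |A|=|A\cap[1,p]|+(N-q+1)-d.
\end{equation}
We estimate the first term in two ways.

\subsection{The pivot \texorpdfstring{$q$}{q}}
Apply Lemma~\ref{lem:interval} with $h=q$ and $I=[1,p]$. The interval $I+q=[q+1,p+q]$ has at most $d+\max(0,p+q-N)$ points outside $A$, so \eqref{eq:count} gives
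\begin{equation}\label{eq:first}
  |A|\leq\max(N-q,\,p)+\frac{q+15}4.
\end{equation}
The maximum is at most $N/2$, and $q\leq N$. In particular,
\begin{equation}\label{eq:coarse}
  |A|\leq\frac{3N+15}4.
\end{equation}
The sets of size at most $(N+1)/2$ set aside above also satisfy \eqref{eq:coarse}. Thus \eqref{eq:coarse} holds for every $N\geq0$ and every triple-free subset of $[1,N]$.

\subsection{The pivot \texorpdfstring{$p$}{p}}
Apply Lemma~\ref{lem:interval} with $h=p$ and $I=[q-p,p-1]$, which may be empty. Since $I+p=[q,2p-1]\subseteq[q,N]$, we get
\[
  |A\cap[q-p,p-1]|\leq d+\frac{p+11}4.
\]
Subsets of $A$ are triple-free, so \eqref{eq:coarse}, with $q-p-1$ in place of $N$, gives
\[
  |A\cap[1,q-p-1]|\leq\frac34(q-p)+3.
\]
These two intervals and the point $p$ cover $[1,p]$. Hence \eqref{eq:count} yields
\begin{equation}\label{eq:second}
  |A|\leq\frac{p+11}4+\frac34(q-p)+4+(N-q+1)
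  =N-\frac p2-\frac q4+\frac{31}4.
\end{equation}

\subsection{Adding the estimates}
If $p\leq N-q$, then \eqref{eq:first} and $q>N/2$ already give
\[
  |A|\leq N-\frac34q+\frac{15}4<\frac58N+4.
\]
Otherwise the maximum in \eqref{eq:first} equals $p$, and the sum of \eqref{eq:first} and \eqref{eq:second} is
\[
  2|A|\leq N+\frac p2+\frac{23}2<\frac54N+12.
\]
This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Sharpness}

For completeness, we check the standard example from the introduction. Let $N\geq8$, put $M=\lfloor N/8\rfloor$, and take
\[
  A=[M,2M]\cup[4M,8M]\subseteq[1,N].
\]
Among any three distinct elements of $A$, two lie in the same one of these intervals. Their sum either belongs to $[2M+1,4M-1]$ or exceeds $8M$, so it is not in $A$. Thus $A$ is a triple-free set of size $5M+2$, and with Theorem~\ref{thm:main} we obtain
\[
  5\left\lfloor\frac N8\right\rfloor+3\leq f_3(N)\leq\left\lceil\frac{5N}8\right\rceil+6.
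\]
We have not tried to optimize the additive constant. An exact formula conjectured by Cambie is recorded in \cite[Section 5]{Cip}.

\section*{Acknowledgements}
This note builds on the proof found by Ricky Cipollini and GPT-5.5 Pro, whose paper also credits Stijn Cambie with improvements. The ideas borrowed from it are listed in Remark~\ref{rem:credit}.

\begin{thebibliography}{9}

\bibitem{Bloom}
T.~F. Bloom, \emph{Erd\H{o}s Problem \#865}, \url{https://www.erdosproblems.com/865}.

\bibitem{CES}
S.~L.~G. Choi, P.~Erd\H{o}s and E.~Szemer\'{e}di, \emph{Some additive and multiplicative problems in number theory}, Acta Arith. \textbf{27} (1975), 37--50.

\bibitem{Cip}
R.~Cipollini, \emph{A sharp $5/8$ bound for an Erd\H{o}s--S\'{o}s pairwise-sums problem}, preprint, arXiv:2606.29361 (2026).

\end{thebibliography}

\end{document}
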